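\documentclass[12pt,leqno]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Rd}{\mathbb{R}^{d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{lemma}{\indent\sc Lemma}
\newtheorem{theorem}{\indent\sc Theorem}

\begin{document}

\title{A short proof of the Kaleta--Sztonyk estimates of transition densities
for jump L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the upper estimate of Kaleta and Sztonyk for densities
of jump L\'evy processes. One pointwise inequality replaces their analysis of
convolution powers of the L\'evy measure. We also recover their lower estimate
and strengthen their estimate of derivatives.
\end{abstract}

\section{Introduction}

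Fix $d\geq1$, a vector $b\in\Rd$ and a L\'evy measure $\nu$ on $\Rd$ of infinite
total mass. Let $X_t$ be the L\'evy process with
$\E e^{i\xi\cdot X_t}=e^{-t\Phi(\xi)}$, where
$$
  \Phi(\xi)=\int\left(1-e^{i\xi\cdot y}+i\xi\cdot y\,\ind{|y|<1}\right)\nu(dy)
  -i\xi\cdot b .
$$
Our subject is the density $p_t$ of $X_t$.

In the isotropic $\alpha$-stable case $p_t(x)$ is comparable to
$t^{-d/\alpha}\wedge t|x|^{-d-\alpha}$ \cite{BG}. For other stable processes the
decay depends on how much mass $\nu$ can put on a small ball \cite{PT,W,BS}.
Sztonyk \cite{S11} carried such estimates over to tempered and layered processes.
Kaleta and Sztonyk \cite{KS} then removed the comparison with a stable measure and
obtained Theorem~\ref{th:main} below.

Their proof separates small jumps from large ones. For the small jumps it invokes
\cite[Lemma~2]{S11}, which rests on a tail estimate \cite[Lemma~1]{S11}, derived
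in turn from \cite[Lemma~26.4]{Sato}. For the large jumps it bounds all
convolution powers of the truncated L\'evy measure on general Borel sets, by an
induction that cuts each set along a sphere of Apollonius \cite[Lemma~9]{KS}.
The two parts are joined by integrating over level sets of the small jump bound.
We know of no other proof in this generality. The related bounds in \cite{KS2} and
\cite[Sections~2 and~3]{GS} reuse lemmas of \cite{KS} and also go through
convolution powers. Knopova and Kulik \cite{KK} and Knopova \cite{K} treat the
small jumps by shifting a contour, for small times and under a regularity
condition on $\Phi$; the rate $|x|\log|x|$ is obtained in \cite{K} for symmetric
$\nu$.

The purpose of this note is to give a simpler proof. We keep the separation of
jumps. The main observation is that \emph{if the lengths of several jumps add up to
at least $R$, then some jump covers at least half of the part of $R$ left by its
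predecessors}. We integrate out this jump first. This gives the density estimate
directly, with no bounds for convolution powers on sets, no geometric cutting and
no integration over level sets. For the small jumps we read the pointwise bound off
the Laplace transform, so that neither a tail estimate nor a separate on-diagonal
estimate is needed.

Write $\delta(A)$ for the distance from a set $A$ to the origin and $B(x,r)$ for an
open ball. The function $\Psi(r)=\sup_{|\xi|\leq r}\Re\Phi(\xi)$ is continuous,
nondecreasing and unbounded. For $t,r>0$ put
$$
  h(t)=\frac1{\sup\{s>0:\Psi(s)=1/t\}},\qquad
  b_r=b+\int y\left(\ind{|y|<r}-\ind{|y|<1}\right)\nu(dy).
$$
This $b_r$ is the centring required by the decomposition in \cite{KS}, written as
in \cite{GS}. The formula printed in \cite{KS} omits the boundary spheres; we deal
with this point in Section~\ref{Examples}.

\begin{theorem}[{\cite[Theorem~1]{KS}}]\label{th:main}
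Let $\gamma\in[0,d]$, $T\subseteq(0,\infty)$, and let
$f:[0,\infty)\to[0,\infty]$ be nonincreasing. Suppose that
\begin{align}
  \nu(A)&\leq M_1f(\delta(A))[\diam(A)]^\gamma,
     && A\subseteq\Rd\text{ Borel},\label{H1}\\
  \int_{|y|>r}f\left((s\vee|y|)-\frac{|y|}2\right)\nu(dy)
     &\leq M_2f(s)\Psi(1/r), && s,r>0,\label{H2}\\
  \int e^{-t\Re\Phi(\xi)}|\xi|\,d\xi&\leq M_3h(t)^{-d-1}, && t\in T.\label{H3}
\end{align}
Then for every $t\in T$ the variable $X_t$ has a continuous density, and for all
$x\in\Rd$,
\begin{equation}\label{eq:main}
  p_t(x+tb_{h(t)})\leq C_1h(t)^{-d}\min\left\{1,\;th(t)^\gamma f(|x|/4)
  +e^{-C_2\frac{|x|}{h(t)}\log\left(1+\frac{C_3|x|}{h(t)}\right)}\right\}.
\end{equation}
One can take $C_1=C_1(d,M_1,M_2,M_3)$, $C_2=1/(4d+4)$ and $C_3=1/(14d)$.
\end{theorem}

The two companion results of \cite{KS} take only a few more lines. The first is the
lower bound.

\begin{theorem}[{\cite[Theorem~2]{KS}}]\label{th:below}
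Let $\nu$ be symmetric and satisfy \eqref{H3}. Suppose that
$\nu(B(x,r))\geq M_4r^\gamma f(|x|+r)$ for all $r>0$ and all $x$ in a set $A$,
where $\gamma\in[0,d]$ and $f:(0,\infty)\to[0,\infty)$. Then, with some constants
$C_4$ and $C_5<C_6$, for all $t\in T$,
$$
  p_t(x+tb)\geq C_4\begin{cases}
    h(t)^{-d}, & |x|<C_6h(t),\\
    th(t)^{\gamma-d}f(|x|+C_5h(t)), & |x|\geq C_6h(t),\ x\in A.
  \end{cases}
$$
\end{theorem}

The second concerns derivatives. In \cite[Theorem~3]{KS} the last term below is
$(1+|x|/h(t))^{-n}$, for integers $n$ with $\gamma<n\leq m-|\beta|$. Since then
$n\geq1$, that result is contained in the following one.

\begin{theorem}\label{th:der}
In Theorem~\ref{th:main}, replace \eqref{H3} by
\begin{equation}\label{H4}
  \int e^{-t\Re\Phi(\xi)}|\xi|^m\,d\xi\leq M_5h(t)^{-d-m},\qquad t\in T,
\end{equation}
for an integer $m\geq1$. Then $p_t\in C^m_b(\Rd)$ for $t\in T$, and for all
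$x\in\Rd$ and $\beta\in\N_0^d$ with $|\beta|\leq m-1$,
$$
  |\partial^\beta p_t(x+tb_{h(t)})|\leq\frac{C_7}{h(t)^{d+|\beta|}}
  \min\left\{1,\;th(t)^\gamma f(|x|/4)
  +e^{-\frac{C_2}{2^{|\beta|}}\frac{|x|}{h(t)}
  \log\left(1+\frac{C_3|x|}{h(t)}\right)}\right\}.
$$
\end{theorem}

Several ingredients are borrowed. Truncation at $h(t)$ is used in \cite{S11,KS}, and
the iteration of \eqref{H2} is what drives the induction in \cite{KS}. Singling out
one big jump is a familiar principle for heavy tails, and a split at half the
distance occurs in an induction for $d=1$ and doubling $f$ in
\cite[Section~3]{GS}. Lemma~\ref{lm:K} is the classical truncation inequality.
Lemma~\ref{lm:small} merges Bennett's computation \cite{B} (see \cite{H} for
infinitely divisible laws) with the remark, used in \cite[Lemma~2]{S11}, that a
Lipschitz density stays large near a point where it is large. The proof of
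Theorem~\ref{th:below} is that of \cite{KS} with a more convenient truncation level.

Section~\ref{Symbol} rescales the problem, Section~\ref{Proof} contains the proofs,
and Section~\ref{Examples} gives two examples. Besides Fourier inversion, the only
result we quote is the textbook formula \eqref{eq:laplace}. The letters $c,C,M$
stand for finite positive constants independent of $t$ and $x$, and $\omega_d$ is
the volume of the unit ball. As in \cite{KS}, $[\diam(A)]^0=1$.

\section{Rescaling and the characteristic exponent}\label{Symbol}

Fix $t\in T$, write $h=h(t)$, and set
$$
  \lambda(A)=t\nu(hA),\qquad
  \psi(\xi)=t\Re\Phi(\xi/h)=\int(1-\cos\xi\cdot y)\,\lambda(dy),\qquad
  F(s)=M_1th^\gamma f(hs).
$$
Since $t\Psi(1/h)=1$, we have $\psi(\xi)\leq1$ for $|\xi|\leq1$. Assumption
\eqref{H1}, assumption \eqref{H2} with $r\uparrow h$, and assumption \eqref{H3}
give, respectively,
\begin{gather}
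  \lambda(A)\leq F(\delta(A))[\diam(A)]^\gamma,\label{R1}\\
  \int_{|y|\geq1}F\left((s\vee|y|)-|y|/2\right)\lambda(dy)\leq M_2F(s),
     \qquad s>0,\label{R2}\\
  \int e^{-\psi(\xi)}|\xi|\,d\xi\leq M_3.\label{R3}
\end{gather}

\begin{lemma}\label{lm:K}
We have $\int(1\wedge|y|^2)\,\lambda(dy)\leq K:=7d$.
\end{lemma}

\begin{proof}
For real $u$ we have $1\wedge u^2\leq7(1-\frac{\sin u}u)=7\int_0^1(1-\cos su)\,ds$.
(Use Taylor's formula if $|u|\leq1$, and $\frac{\sin u}u\leq\sin1<\frac67$
otherwise.) Applying this to each coordinate of $y$, we bound the integral by
$7\sum_{j=1}^d\int_0^1\psi(se_j)\,ds\leq7d$.
\end{proof}

\section{Proof of theorems}\label{Proof}

By the definition of $b_h$, the variable $(X_t-tb_h)/h$ has the law of $Z+S$, where
$Z$ and $S$ are independent and
$$
  \E e^{i\xi\cdot Z}=\exp\int_{|y|<1}(e^{i\xi\cdot y}-1-i\xi\cdot y)\,\lambda(dy),
  \qquad
  \E e^{i\xi\cdot S}=\exp\int_{|y|\geq1}(e^{i\xi\cdot y}-1)\,\lambda(dy).
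$$
The L\'evy measure of $Z$ has bounded support, so by \cite[Theorem~25.17]{Sato},
\begin{equation}\label{eq:laplace}
  \E e^{\theta\cdot Z}
  =\exp\int_{|y|<1}(e^{\theta\cdot y}-1-\theta\cdot y)\,\lambda(dy),
  \qquad\theta\in\Rd.
\end{equation}

\begin{lemma}\label{lm:small}
Under \eqref{R3}, $Z$ has a continuous density $q$ such that
$$
  q(z)\leq c(d,M_3)\,G(|z|),\qquad\text{where}\quad
  G(s)=\exp\left(-\frac{s}{2d+2}\log\left(1+\frac sK\right)\right).
$$
\end{lemma}

\begin{proof}
Lemma~\ref{lm:K} gives $|\E e^{i\xi\cdot Z}|\leq e^{2K-\psi(\xi)}$. By \eqref{R3} and
Fourier inversion, $q$ exists and $|\nabla q|\leq L:=e^{2K}M_3$. Thus $q\geq q(z)/2$
on the ball $B(z,q(z)/(2L))$, and $\theta\cdot w\geq\theta\cdot z$ for $w$ in half of
that ball. Hence
$$
  \frac{\omega_d}{4(2L)^d}\,q(z)^{d+1}
  \leq\int e^{\theta\cdot(w-z)}q(w)\,dw
  \leq\exp\left(K(e^{|\theta|}-1-|\theta|)-\theta\cdot z\right).
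$$
The last step uses \eqref{eq:laplace}, Lemma~\ref{lm:K}, and
$|\theta\cdot y|^k\leq|\theta|^k|y|^2$ for $k\geq2$, $|y|\leq1$. Let $u=|z|/K$ and
take $\theta$ of length $\log(1+u)$ in the direction of $z$. Since
$u\leq(1+u/2)\log(1+u)$, the exponent is
$K(u-(1+u)\log(1+u))\leq-\frac12|z|\log(1+u)$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lm:large}
Assume \eqref{R1} and \eqref{R2}. Let $g:[0,\infty)\to(0,\infty)$ be nonincreasing,
with $c_g:=\sum_{j\geq1}(2j)^dg(j-1)<\infty$. Then
$$
  \E g(|x-S|)\leq g(|x|/2)+e^{M_2}c_gF(|x|/4),\qquad x\in\Rd.
$$
\end{lemma}

\begin{proof}
We may assume $x\neq0$. For all $z\in\Rd$ and $s>0$, \eqref{R1} gives
\begin{equation}\label{eq:one}
  \int_{|y|\geq s}g(|z-y|)\,\lambda(dy)
  \leq\sum_{j\geq1}g(j-1)\,\lambda\big(B(z,j)\setminus B(0,s)\big)\leq c_gF(s).
\end{equation}
Given jumps $y_1,\dots,y_n$ with sum $\sigma$, define positive numbers
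$$
  s_0=|x|/4,\qquad s_k=(s_{k-1}\vee|y_k|)-|y_k|/2 .
$$
If $|y_k|<s_{k-1}$ for every $k$, then $0<2s_n=|x|/2-\sum_k|y_k|$, and so
$|x-\sigma|>|x|/2$. Therefore, in all cases,
\begin{equation}\label{eq:key}
  g(|x-\sigma|)\leq g(|x|/2)+\sum_{k=1}^n\ind{|y_k|\geq s_{k-1}}\,g(|x-\sigma|).
\end{equation}
Let $\bar\lambda$ be the restriction of $\lambda$ to $\{|y|\geq1\}$ and $N$ its
mass. Integrate the $k$-th term of the sum against $\bar\lambda^{\otimes n}$,
starting with $y_k$. As $s_{k-1}$ depends only on $y_1,\dots,y_{k-1}$,
\eqref{eq:one} bounds this first integral by $c_gF(s_{k-1})$. Continue with
$y_{k-1},\dots,y_1$, noting that \eqref{R2} says exactly
$\int F(s_j)\,\bar\lambda(dy_j)\leq M_2F(s_{j-1})$. Each remaining variable
contributes a factor $N$. So the $k$-th term has integral at most
$c_gF(s_0)M_2^{k-1}N^{n-k}$. Since $\sum_{k=1}^nM_2^{k-1}N^{n-k}\leq(M_2+N)^{n-1}$
and $S$ is compound Poisson,
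\begin{align*}
  \E g(|x-S|)
  &=e^{-N}\sum_{n\geq0}\frac1{n!}\int g(|x-\sigma|)\,d\bar\lambda^{\otimes n}\\
  &\leq g(|x|/2)+c_gF(|x|/4)\,e^{-N}\sum_{n\geq1}\frac{(M_2+N)^{n-1}}{n!}.
\end{align*}
The last series is at most $e^{M_2+N}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The variable $Z+S$ has the continuous density $x\mapsto\E q(x-S)$. By
Lemma~\ref{lm:small}, the bound $G\leq1$, and Lemma~\ref{lm:large} with $g=G$,
$$
  h^dp_t(hx+tb_h)=\E q(x-S)
  \leq c\min\left\{1,\;G(|x|/2)+e^{M_2}c_GF(|x|/4)\right\}.
$$
Replacing $x$ by $x/h$ gives \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:below}]
For $a\in(0,\infty]$ put $K_a=K/(a\wedge1)^2$, so that
$\lambda(\{|y|\geq a\})\leq K_a$. The characteristic function
$\exp(-\int_{|y|<a}(1-\cos\xi\cdot y)\,\lambda(dy))$ lies between $e^{-\psi(\xi)}$
and $e^{2K_a-\psi(\xi)}$. By \eqref{R3}, and because $\psi\leq1$ on the unit ball,
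it belongs to a density $q_a$ with
$$
  |\nabla q_a|\leq e^{2K_a}M_3,\qquad q_a(0)\geq2c_0:=(2\pi)^{-d}\omega_d/e .
$$
Hence $q_a\geq c_0$ on $B(0,\rho_a)$, where $\rho_a=c_0e^{-2K_a}/M_3$. Symmetry
gives $q_\infty(x)=h^dp_t(hx+tb)$, so the first bound holds with $C_6=\rho_\infty$.

Now take $a=C_6/2$ and $C_5=a\wedge\rho_a$. If $|x|\geq C_6$, then
$B(x,C_5)\subseteq\{|y|\geq a\}$. Keeping only the event that exactly one jump has
length at least $a$, we get
$$
  q_\infty(x)\geq e^{-K_a}\int_{|y|\geq a}q_a(x-y)\,\lambda(dy)
  \geq c_0e^{-K_a}\,t\nu(B(hx,C_5h)).
$$
For $hx\in A$ the assumption on $\nu$ yields the second bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:der}]
By \eqref{H4}, $\int e^{-\psi(\xi)}|\xi|^k\,d\xi\leq\omega_d+M_5$ for
$0\leq k\leq m$. So Lemma~\ref{lm:small} applies, and $q\in C_b^m(\Rd)$, with all
derivatives of order at most $m$ bounded by $L=e^{2K}(\omega_d+M_5)$. We claim that
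\begin{equation}\label{eq:dq}
  |\partial^\beta q(z)|\leq c_\beta\,G(|z|)^{2^{-|\beta|}},\qquad|\beta|\leq m-1.
\end{equation}
For $\beta=0$ this is Lemma~\ref{lm:small}, and we proceed by Landau's classical
interpolation argument. Suppose that \eqref{eq:dq} holds for some $\beta$ with
$|\beta|\leq m-2$, and put $u=\partial^\beta q$ and
$\varepsilon=G(|z|)^{2^{-|\beta|-1}}$. Choose the sign so that
$|z\pm\varepsilon e_j|\geq|z|$. Taylor's formula gives
$$
  |\partial_ju(z)|\leq\frac{|u(z\pm\varepsilon e_j)|+|u(z)|}{\varepsilon}
  +\frac{L\varepsilon}2\leq(2c_\beta+L/2)\,\varepsilon,
$$
which proves the claim. Finally,
$h^{d+|\beta|}(\partial^\beta p_t)(hx+tb_h)=\E\,\partial^\beta q(x-S)$ for
$|\beta|\leq m$, so $p_t\in C^m_b(\Rd)$. We conclude as for Theorem~\ref{th:main},
using \eqref{eq:dq} and Lemma~\ref{lm:large} with $g=G^{2^{-|\beta|}}$.
\end{proof}

\section{Examples}\label{Examples}

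Below, $\approx$ means comparability up to constant factors. The first example shows
the gain in Theorem~\ref{th:der}. Let
$\nu(dy)\approx|y|^{-d-\alpha}e^{-|y|}\,dy$ with $\alpha\in(0,2)$, not necessarily
symmetric. Then $\Re\Phi(\xi)\approx|\xi|^2\wedge|\xi|^\alpha$. So on $T=(0,1]$ we
have $h(t)\approx t^{1/\alpha}$, and \eqref{H4} holds for every $m$. Condition
\eqref{H1} holds with $\gamma=d$ and $f(s)=s^{-d-\alpha}e^{-s}$, and \eqref{H2}
follows from $f((s\vee|y|)-|y|/2)\leq2^{d+\alpha}e^{|y|/2}f(s)$. The last term in
Theorem~\ref{th:der}, unlike a polynomial remainder, is absorbed by the term
containing $f$. Thus for every $\beta$,
$$
  |\partial^\beta p_t(x+tb_{h(t)})|\leq c(\beta)\,t^{-|\beta|/\alpha}
  \min\left\{t^{-d/\alpha},\;t|x|^{-d-\alpha}e^{-|x|/4}\right\},
  \qquad t\leq1,\ x\in\Rd.
$$
For exponentially decaying derivative bounds in the isotropic unimodal case, see
\cite{KL}.

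The second example concerns the centring. The formula printed in \cite{KS} is
$$
  b'_r=b-\int_{r<|y|<1}y\,\nu(dy)\quad(r\leq1),\qquad
  b'_r=b+\int_{1<|y|<r}y\,\nu(dy)\quad(r>1).
$$
We have $b_1'=b_1$. For $h<1$, using $b_h'$ amounts to assigning the jumps of
rescaled length exactly $1$ to $Z$ instead of $S$, and our proofs apply unchanged.
For $h>1$ we have $b_h-b_h'=v:=\int_{|y|=1}y\,\nu(dy)$, so using $b_h'$ translates
$q$ by $tv/h$. If $T$ is bounded, these translates are at most $cG(|z|/2)$, likewise
for \eqref{eq:dq}, and Lemma~\ref{lm:large} still applies. Hence
Theorems~\ref{th:main} and~\ref{th:der} hold also with $b'$, with adjusted constants,
whenever $v=0$ or $T$ is bounded.

In the remaining case the unit sphere cannot in general be omitted. Take $d=1$,
$b=0$ and $\nu(dy)=|y|^{-5/2}dy+\delta_1(dy)$. Then
$\Re\Phi(\xi)\approx|\xi|^{3/2}$, $h(t)\approx t^{2/3}$, and
\eqref{H1}--\eqref{H3} hold with $\gamma=0$, $f(s)=s^{-3/2}$ and $T=(0,\infty)$.
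Here $b_r'=0$, so \eqref{eq:main} with $b'$ would give
$\mathbb{P}(|X_t-t|\leq t^{2/3})\to0$ as $t\to\infty$. This is false: $X_t$ is the
sum of a symmetric $\frac32$-stable process and a Poisson process of rate $1$, so
$t^{-2/3}(X_t-t)$ converges in law to a symmetric stable variable.

\end{document}
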